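\documentclass{amsart}
\usepackage{amsmath, amssymb}

\let\f\varphi
\def\lra{\longrightarrow}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\O{\mathcal O}
\def\U{\mathcal U}
\def\LL{\mathcal L}
\def\P{\mathbb P}
\def\M{\mathrm M}
\def\st{\mathrm{st}}
\def\Coker{\operatorname{Coker}}
\def\Ker{\operatorname{Ker}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Aut{\operatorname{Aut}}
\def\GL{\operatorname{GL}}
\def\gr{\operatorname{gr}}
\newcommand{\stm}[2]{\par\medskip\noindent{\bf (#1) #2:}\ }
\newcommand{\prf}{\par\medskip\noindent\emph{Proof:}\ }
\newcommand{\fin}{Q.e.d.\par\medskip}

\begin{document}

\title{a short proof of maican's comparison of two notions of semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

A pure sheaf of dimension one on $\P^2$ is the cokernel of a morphism $\f:\A\to\B$ between direct sums of line bundles, so two notions of semistability apply to it. Gieseker's notion concerns the sheaf. It leads to the moduli spaces $\M(r,\chi)$ of sheaves with Hilbert polynomial $rt+\chi$, constructed in \cite{simpson} and studied in \cite{lepotier}. The notion of Dr\'ezet and Trautmann \cite{dt} concerns $\f$. It depends on a polarization $\Lambda$ and refers to the group $G=(\Aut\A\times\Aut\B)/k^*$, which is usually not reductive.

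The two notions were compared by Maican in \cite{maican}. His main result is a table of subvarieties $X\subset\M(r,\chi)$, giving resolutions, polarizations, descriptions as quotients and codimensions, together with a duality theorem. His proof uses the Beilinson complex and examines, case by case, the maps from the resolution of a destabilizing subsheaf to that of the sheaf. The quotients rest on universal families or on separate existence results for nonreductive groups. These methods were extended to all sheaves of multiplicity $4$, $5$ and $6$ in \cite{dm}, \cite{five}, \cite{six}. Yuan \cite{yuan} expressed semistability in terms of subsheaves that are sums of line bundles, and showed in several cases that direct summands suffice.

In this paper we prove Maican's result by a few arguments, each of which covers many entries of the table at once. We work with minimal free resolutions, as in \cite{beauville} and \cite{yuan}. Sections 2 and 3 are preliminary. The main point is in section 4: a maximally destabilizing subsheaf and its quotient inherit enough vanishing for the horseshoe resolution to be \emph{minimal}. Hence $\f$ is block triangular, and there are no maps of resolutions to classify. Section 5 treats the remaining sheaves. In section 6 one argument gives all the quotients, whether or not the moduli space is fine. In section 7 all the codimensions are read off from the Riemann--Roch formula. Section 8 deals with duality.

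We use no result of \cite{maican}, but we borrow some of its ideas. The horseshoe lemma serves there, and in \cite{dm}, to resolve given extensions. The local maps from the Quot scheme in section 6 come from (7.14) in \cite{maican} and from \cite{dm}. Our (5.2) shortens the argument of (6.11) in \cite{maican}. Theorem (8.1) is due to Maican \cite{duality}; we give the simple form that his proof takes on the plane.

In the table below, a list of two or three points means that $(\lambda_1,\mu_1)$ lies in the interior of the segment or triangle which they span. The constant entries of $\f$ are always required to vanish. In case IV we also require that $\f_{22}:3\O(-1)\to3\O$ be equivalent to the middle map $\kappa$ of the Koszul complex.

\begin{center}
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|}
\hline\hline
\multicolumn{2}{|l|}{{\bf I.} $\M(\chi+a,\chi)$, \quad codimension $bc$, \quad where $b=\chi-a+c$}\\
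\multicolumn{2}{|l|}{$h^0(\F(-1))=0$, \quad $h^1(\F)=0$, \quad $h^1(\F\otimes\Omega^1(1))=c$}\\
\multicolumn{2}{|c|}{$0\lra a\O(-2)\oplus b\O(-1)\stackrel{\f}{\lra}c\O(-1)\oplus\chi\O\lra\F\lra0$}\\
\hline
$c=0$, \ $a=1$, \ $\chi\ge1$ & $\frac{a-1}{a\chi}<\lambda_1<\frac1\chi$ \ if $b>0$,\\
or \ $c=0$, \ $a=2,3$, \ $a\le\chi\le6$ & $\lambda_1=\frac1\chi$ \ if $b=0$\\
\hline
$(a,c)=(2,1)$, \ $2\le\chi\le6$ & $(0,0),\ (\frac1{\chi+c},\frac1{\chi+c}),\ (\frac1a,\frac1c)$\\
or \ $(a,c)=(3,2)$, \ $\chi=3,4$ & \\
\hline
$(a,c)=(3,1)$, \ $\chi=3$ & $(\frac14,\frac14),\ (\frac15,\frac25)$\\
$(a,c)=(3,1)$, \ $\chi=4$ & $(\frac15,\frac15),\ (\frac16,\frac13),\ (\frac19,\frac19)$\\
$(a,c)=(3,1)$, \ $\chi=5$ & $(\frac16,\frac16),\ (\frac17,\frac27),\ (\frac19,\frac16)$\\
$(a,c)=(3,1)$, \ $\chi=6$ & $(\frac17,\frac17),\ (\frac3{29},\frac5{29})$\\
\hline\hline
\multicolumn{2}{|l|}{{\bf II.} $\M(n,3)$, \quad $n=4,5,6$, \quad codimension $n-2$}\\
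\multicolumn{2}{|c|}{$0\lra(n-2)\O(-2)\stackrel{\f}{\lra}(n-3)\O(-1)\oplus\O(1)\lra\F\lra0$}\\
\hline
$h^0(\F(-1))=1$, \quad $h^1(\F)=0$ & $0<\mu_2<\frac1{n-2}$\\
\hline\hline
\multicolumn{2}{|l|}{{\bf III.} $\M(n,n-3)$, \quad $n=4,5,6$, \quad codimension $n-2$}\\
\multicolumn{2}{|c|}{$0\lra\O(-3)\oplus(n-3)\O(-1)\stackrel{\f}{\lra}(n-2)\O\lra\F\lra0$}\\
\hline
$h^0(\F(-1))=0$, \quad $h^1(\F)=1$ & $0<\lambda_1<\frac1{n-2}$\\
\hline\hline
\multicolumn{2}{|l|}{{\bf IV.} $\M(n,3)$, \quad $4\le n\le15$, \quad codimension $n-2$}\\
\multicolumn{2}{|c|}{$0\to\O(-2)\to(n-2)\O(-2)\oplus3\O(-1)\stackrel{\f}{\to}(n-3)\O(-1)\oplus3\O\to\F\to0$}\\
\hline
$h^0(\F(-1))=1$, \quad $h^1(\F)=0$ & $(0,0),\ (\frac1n,\frac1n),\ (\frac1{n-2},\frac1{n-3})$\\
\hline\hline
\end{tabular}
\end{center}

\medskip
In each case $X\subset\M(r,\chi)$ is the subvariety defined by the cohomological conditions, and $W_o$ is the set of morphisms $\f$ occurring in the displayed resolution with $\F$ semistable. We write $X^{\st}$ and $W_o^{\st}$ for the open subsets where $\F$ is stable. They equal $X$ and $W_o$ if $r$ and $\chi$ are coprime.

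\stm{1.1}{Theorem} {\itshape The following hold in each case of the table.
\begin{enumerate}
\item[(i)] A semistable sheaf with the given Hilbert polynomial satisfies the cohomological conditions if and only if it has the displayed resolution. In case I with $a=1$ the first condition implies the other two.
\item[(ii)] Let $\Lambda$ be as in the table. In cases I--III, $W_o$ is the set of injective morphisms in $W^{ss}(G,\Lambda)$ whose constant entries vanish. In case IV, $W_o$ is contained in $W^{ss}(G,\Lambda)$ and is determined by the matrix conditions of (5.2).
\item[(iii)] $X^{\st}$ is a geometric quotient of $W_o^{\st}$ by $G$. In cases II--IV we have $X=X^{\st}$. In case I with $c=0$ and $(r,\chi)=(4,2)$, $(6,4)$, $(8,6)$ or $(6,3)$, $X$ is a good quotient of $W_o$ by $G$ which is not geometric.
\item[(iv)] $X$ has the stated codimension. If this is zero, $X$ is open and dense.
\item[(v)] The map $\F\mapsto\F^D={\mathcal Ext}^1(\F,\Omega^2)(1)$ is an isomorphism of $X$ onto the subvariety $X^D\subset\M(r,r-\chi)$ defined by the dual conditions. Transposition of $\f$ carries the quotients of (iii) over to $X^D$.
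\end{enumerate}}

\medskip
This contains all the assertions of the table in \cite{maican}, whose arXiv version we quote, except for some entries which are false as printed. The polarizations for $(a,c,\chi)=(2,1,2)$, $(3,2,4)$, $(3,1,5)$ have been corrected; counterexamples to the printed ones are given at (4.4). In cases II and III with $n=6$ the geometric quotient is that of $W_o^{\st}$ and not of $W_o$; see (6.4) and \cite{sixthree}. For $(a,c)=(2,1)$ and $\chi\ge3$ our triangle contains the one in \cite{maican}. For the quotients which \cite{maican} lists as unknown we treat only the stable part.

\section{Sheaves of Dimension One and Their Moduli}

The field $k$ is algebraically closed of characteristic zero, and $x,y,z$ is a basis of $V^*=H^0(\O(1))$. A \emph{pure sheaf} will mean a coherent sheaf $\F$ on $\P^2$ of pure dimension one. Its \emph{slope} is $\chi/r$, where $r=r(\F)$ is its multiplicity and $\chi=\chi(\F)$.

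We recall some standard facts on free resolutions; see chapters 1 and 4 of \cite{eisenbud}. The graded module $\Gamma_*\F=\bigoplus_iH^0(\F(i))$ is finitely generated of depth two. Its minimal free resolution therefore gives an exact sequence
\[
0\lra\A\stackrel{\f}{\lra}\B\lra\F\lra0 .
\]
Here $\A$ and $\B$ are sums of line bundles, $\det\f$ has degree $r=c_1(\B)-c_1(\A)$, and $\f$ is \emph{minimal}, meaning that its constant entries vanish. Conversely, an injective square matrix $\f$ of forms gives a free resolution of $\Gamma_*\Coker\f$, because $H^1(\A(i))=0$, and a nonzero cokernel is pure. An isomorphism of pure sheaves lifts to their minimal resolutions. If $H^1(\F)=0$, then $\Gamma_*\F$ is $1$-regular: its generators have degree at most $1$ and its relations have degree at most $2$.

The dual $\F^D={\mathcal Ext}^1(\F,\O(-2))$ is the cokernel of the transpose of $\f$. Duality is an exact involution on pure sheaves, and for a vector bundle $\LL$ Serre duality gives
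\begin{equation}\tag{2.1}
h^i(\F^D\otimes\LL)=h^{1-i}(\F\otimes\LL^*(-1)).
\end{equation}
Thus duality replaces the slope $\sigma$ by $1-\sigma$. It exchanges saturated subsheaves with pure quotients, so it preserves stability and semistability. We put
\[
a(\F)=r-\chi,\qquad b(\F)=h^0(\F\otimes\Omega^1(1)),\qquad c(\F)=h^1(\F\otimes\Omega^1(1)).
\]
By the Euler sequence, $b$ is the dimension of the kernel of $H^0(\F)\otimes V^*\to H^0(\F(1))$, and $b-c=\chi-a$. By (2.1), duality exchanges $b$ and $c$.

\stm{2.2}{Lemma} {\itshape Let $\E$ be a pure sheaf.
\begin{enumerate}
\item[(i)] Assume that all nonzero subsheaves of $\E$ have slope less than $1$. If $h^0(\E(-1))\ne0$, then $h^0(\E)\ge3$ and $b(\E)\ge3$. If $b(\E)\ne0$, then $h^0(\E)\ge2$.
\item[(ii)] Assume that all pure quotients of $\E$ have positive slope. If $h^1(\E)\ne0$, then $h^1(\E(-1))\ge3$. If $c(\E)\ne0$, then $h^1(\E(-1))\ge2$.
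\end{enumerate}}

\prf In (i), no nonzero section of $\E$ or $\E(-1)$ is killed by the equation of a line $L$. Otherwise $\E$ would contain $\O_L$ or $\O_L(1)$, of slope $1$ or $2$. This gives the second assertion. It also shows that a nonzero map $\O(1)\to\E$ is injective on global sections. We obtain three independent sections of $\E$, and the Koszul relations are three independent linear relations among them. Part (ii) is part (i) for $\E^D$. \fin

From \cite{simpson} and chapter 4 of \cite{hl} we need the following. The space $\M=\M(r,\chi)$ corepresents the functor of flat families of semistable sheaves. Two sheaves give the same point if and only if the sums $\gr\F$ of their Jordan--H\"older factors are isomorphic. For $l\gg0$ and $N=rl+\chi$, the pairs consisting of a semistable sheaf $\F$ and a basis of $H^0(\F(l))$ are parametrized by an open subset $R$ of a Quot scheme, which carries a universal sheaf $\U$. The map $\pi:R\to\M$ is a good quotient by $\GL_N$. By \cite{lepotier}, $\M$ is irreducible of dimension $r^2+1$.

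Sheaves giving the same point of $\M$ may have different cohomology, so we define $X$ by imposing the conditions on $\gr\F$. We have
\begin{equation}\tag{2.3}
h^i(\F\otimes\LL)\le h^i(\gr\F\otimes\LL).
\end{equation}
Hence the subset of $\M$ where $h^i(\gr\F\otimes\LL)\ge j$ is the image of a closed invariant subset of $R$, and is closed. So $X$ is locally closed, and it is open if it is defined by vanishing conditions. We give it the reduced structure.

\section{Morphisms of Sheaves and Their Blocks}

A \emph{polarization} $\Lambda$ assigns positive rational weights $\lambda_1,\lambda_2,\dots$ to the distinct line bundles occurring in $\A$, in increasing order of degree, and likewise weights $\mu_1,\mu_2,\dots$ to those in $\B$. We extend $\lambda$ and $\mu$ additively to direct summands and require $\lambda(\A)=\mu(\B)=1$. In case I we denote the weight of $\O$ by $\mu_2$ even if $c=0$.

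A \emph{block} of $\f:\A\to\B$ is a pair of direct summands $\A'\subset\A$, $\B'\subset\B$ with $\f(\A')\subset\B'$. It amounts to an equivalence, under $G$, of $\f$ with a matrix
\[
\begin{bmatrix}\f'&\star\\0&\f''\end{bmatrix},\qquad\f':\A'\lra\B'.
\]
We put $\delta=\mu(\B')-\lambda(\A')$. King's criterion \cite{king}, in the form given in \cite{dt}, says that \emph{$\f$ belongs to the set $W^{ss}(G,\Lambda)$ of semistable morphisms if and only if $\delta\ge0$ for all its blocks.} Transposition preserves this condition, provided that each summand keeps its weight.

Assume that $\det\f\ne0$. Then the rank of $\A'$ is at most that of $\B'$. If the ranks are equal we call the block \emph{square}. In that case $\f'$ and $\f''$ are injective, so $\Coker\f'$ is a subsheaf of $\Coker\f$.

\section{Sheaves $\F$ for Which $H^0(\F(-1))$ and $H^1(\F)$ Vanish}

\stm{4.1}{Claim} {\itshape A pure sheaf $\F$ satisfies $h^0(\F(-1))=h^1(\F)=0$ if and only if its minimal resolution is
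\[
0\lra a\O(-2)\oplus b\O(-1)\stackrel{\f}{\lra}c\O(-1)\oplus\chi\O\lra\F\lra0,
\]
where $a,b,c,\chi$ are the invariants of $\F$. If $\F$ is semistable with $a=1$, $\chi\ge1$ and $h^0(\F(-1))=0$, then $h^1(\F)=c=0$.}

\prf The vanishing conditions imply that the generators of $\Gamma_*\F$ have degree $0$ or $1$ and the relations have degree $1$ or $2$. There are $\chi$ generators of degree $0$ and $b$ relations of degree $1$. Ranks and first Chern classes determine the other two numbers. The converse follows by taking cohomology. The last assertion is (2.2)(ii), since $h^1(\F(-1))=1$. \fin

Fix such a resolution, with $(a,c,\chi)$ as in case I. Minimality means that the component $\f_{12}:b\O(-1)\to c\O(-1)$ vanishes. A block has \emph{type} $(p,q;s,m)$ if
\[
\A'\simeq p\O(-2)\oplus q\O(-1),\qquad\B'\simeq s\O(-1)\oplus m\O .
\]
The cokernel of a square block has Euler characteristic $m$ and multiplicity $m+p$. Accordingly we call a block \emph{destabilizing} if it is square and $am>\chi p$.

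\stm{4.2}{Claim} {\itshape
\begin{enumerate}
\item[(i)] $\F$ is semistable if and only if $\f$ has no destabilizing block.
\item[(ii)] If $\F$ is semistable, $c=0$ and $(a,\chi)\ne(3,6)$, then $\gr\F$ satisfies the same three vanishing conditions as $\F$.
\end{enumerate}}

\prf A destabilizing block gives a destabilizing subsheaf. We prove the converse together with (ii), so assume that $\F$ is not semistable, or that it is as in (ii) and not stable. Its slope $\sigma$ lies strictly between $0$ and $1$. The function $\chi-\sigma r$ on the subsheaves of $\F$ attains its maximum at some $\F'\ne0,\F$. Put $\F''=\F/\F'$ and mark the invariants of $\F'$ and $\F''$ with primes.

By maximality, the pure quotients of $\F'$ have slope at least $\sigma$, while $\F''$ is pure and its subsheaves have slope at most $\sigma$. So (2.2)(ii) applies to $\F'$ and (2.2)(i) applies to $\F''$. The cohomology sequences give
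\[
h^0(\F'(-1))=h^1(\F'')=0,\quad h^1(\F'(-1))=a',\quad h^0(\F'')=\chi'',\quad c''\le c .
\]
Since $\F''$ has slope at most $\sigma<1$, we have $a''\ge1$ and $a\chi''\le a''\chi$. Equality in the latter occurs only in the situation of (ii). As $a'+a''=a\le3$, and $\chi\le6$ when $a\ge2$, there are four possibilities:
\[
\begin{array}{ll}
a'=0; & \\
(a',a'')=(1,1), & \text{with $\chi''\le2$, or with $\chi''=3$ and $c=0$;}\\
(a',a'')=(1,2), & \text{with $\chi''\le2$, or with $\chi''=3$, $\chi\ge5$ and hence $c\le1$;}\\
(a',a'')=(2,1), & \text{with $\chi''\le1$.}
\end{array}
\]
We draw three conclusions.

First, $h^1(\F')=0$ by (2.2)(ii), because $a'\le2$.

Second, $h^0(\F''(-1))=0$. If $a'=0$ this follows from the cohomology sequence. Otherwise $\chi''\le2$ or $b''=\chi''-a''+c''\le2$, and it follows from (2.2)(i).

Third, $c'=0$ or $b''=0$ by (2.2), because $a'\le1$ or $\chi''\le1$.

By the first two conclusions, $\F'$ and $\F''$ have resolutions as in (4.1), and the sequence $0\to\Gamma_*\F'\to\Gamma_*\F\to\Gamma_*\F''\to0$ is exact. The horseshoe lemma combines the two resolutions into a block triangular resolution of $\F$. A nonzero constant entry could only lie in the component $b''\O(-1)\to c'\O(-1)$, which is absent by the third conclusion. So this resolution is minimal, and its matrix is equivalent to $\f$. Thus $\F'$ is the cokernel of a square block of $\f$, which proves (i).

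In (ii) we get $c'+c''=c=0$. The sheaves $\F'$ and $\F''$ are then again as in (ii), and we conclude by induction on $a$. \fin

\stm{4.3}{Claim} {\itshape Let $\Lambda$ be as in the table. Then $\f$ has a destabilizing block if and only if it has a block with $\delta<0$.}

\prf If $b=0$, then $c=0$, $a=\chi$ and all weights are equal, so neither kind of block occurs. Assume that $b>0$ and put
\[
u=\lambda_2-\mu_2,\qquad v=\mu_1-\lambda_1,\qquad w=\mu_2-\lambda_1 .
\]
If $c=0$, then $s=0$ throughout, and $\mu_1$ and $v$ play no role. For a block of type $(p,q;s,m)$ let $j=p-s$, and let $e=m-q-j\ge0$ be the difference of the ranks. Then
\[
\delta=e\mu_2+sv+jw-qu,\qquad cv+(a-c)w=bu,
\]
the second identity being the first for the block $(\A,\B)$.

The regions in the table are given by the inequalities $0<bu<\mu_2$ and, if $c>0$, by one more condition. For $c=a-1$ it is $v>0$. For $(a,c)=(3,1)$ it is that $t=w/u$ satisfy
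\[
t=0\ \text{ if }\chi=3,\qquad0<t<1\ \text{ if }\chi=4,5,\qquad t=1\ \text{ if }\chi=6 .
\]
Indeed, for $c>0$ one listed vertex is the point $u=v=w=0$. The others are points where the line $bu=\mu_2$ meets $v=0$, $u=0$, $w=0$ or $w=u$. For $(a,c)=(3,1)$ we get $v=(\chi-2-2t)u>0$. So $v>0$ whenever $c>0$, and $w\ge0$ whenever $a-c\ge2$.

Since $\f_{12}=0$, a block of type $(p,q;s,m)$ gives rise to blocks of types $(0,q;0,m)$ and $(p,b;s,\chi)$. Comparing ranks we find $q\le m$ and $j\le a-c$. If $q=m\ge1$, the first of these blocks is destabilizing and has $\delta=-mu<0$. If $j=a-c$ and $s<c$, the second is destabilizing and has $\delta=(s-c)v<0$. In either event the claim holds. So assume that neither event occurs for any block. We show that each block is then destabilizing if and only if $\delta<0$.

Let $j\le0$. Then $\delta=(s\mu_1-p\lambda_1)+((m-q)\mu_2-qu)\ge0$, because $q<m$ or $q=0$. The block is not destabilizing, since it can be square only if $q=m=0$.

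Let $j=a-c$. Then $(p,s)=(a,c)$, so the block is not destabilizing, and $\delta=e\mu_2+(b-q)u\ge0$.

Let $0<j<a-c$. If the block is not square, then $\delta\ge\mu_2-bu>0$. If it is square and $c=0$, then $\delta=(\chi p-am)u/a$, as required. If it is square and $(a,c)=(3,1)$, then $j=1$, $q=m-1$ and
\[
\delta=(t+1-m)u\quad\text{for }p=1,\qquad\delta=(\chi-1-t-m)u\quad\text{for }p=2 .
\]
The condition on $t$ says that $t$ and $\frac\chi3-1$ compare in the same way with every integer. Substituting $\frac\chi3-1$ for $t$, we see that $\delta$ has the sign of $\chi p-3m$. \fin

This proves (1.1)(i) and (ii) in case I. The next remark is not needed for the proof.

\stm{4.4}{Remark} Three of the regions in \cite{maican} cannot be kept.

For $(a,c,\chi)=(2,1,2)$ the printed quadrilateral contains points with $\mu_1>2\lambda_1$. Every minimal $\f$ has a block of type $(0,1;0,2)$, and at these points $\delta=2\lambda_1-\mu_1<0$.

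For $(3,2,4)$ the printed quadrilateral contains $(\frac14,\frac3{10})$, where $u<0$. Take $\f$ generic among the minimal matrices for which $\f_{21}$ vanishes outside its first row. It is injective and has a block of type $(3,0;2,1)$, with $\delta=3u<0$. Yet $\Coker\f$ is semistable. Indeed, as $a-c=1$, a destabilizing block would lead to one of the two events in the proof of (4.3). The maximal minors of the generic matrix $\f_{22}$ or $\f_{11}$ would then have a common factor.

For $(3,1,5)$ the printed triangle lies in the half-plane $\mu_1<\frac16$, that is $w>u$. Take $\F'$ and $\F''$ with invariants $(2,1,3)$ and $(1,0,2)$ and with irreducible determinants, as in (7.1). The space $\Ext^1(\F'',\F')$ has dimension at least $15$. So there is a nonsplit extension $\F$ whose connecting map between the lines $H^0(\F''\otimes\Omega^1(1))$ and $H^1(\F'\otimes\Omega^1(1))$ is zero. Then $c(\F)=1$, the horseshoe resolution is minimal, and its block of type $(2,2;1,3)$ has $\delta=u-w<0$. Yet $\F$ is stable. Its nonzero proper saturated subsheaves are $\F'$, of slope $\frac35<\frac58$, and sheaves isomorphic to proper subsheaves of $\F''$, of slope at most $\frac13$.

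\section{Sheaves $\F$ with $h^0(\F(-1))+h^1(\F)=1$}

\stm{5.1}{Claim} {\itshape A semistable sheaf $\F$ with Hilbert polynomial $nt+3$, $n\ge4$, satisfies $h^0(\F(-1))=1$ and $h^1(\F)=0$ if and only if its minimal resolution is
\[
0\lra(n-2)\O(-2)\stackrel{\f}{\lra}(n-3)\O(-1)\oplus\O(1)\lra\F\lra0 .
\]}

\prf Assume the two conditions. A section of $\F(-2)$ is killed by two independent linear forms, so it is zero by purity. The section of $\F(-1)$ generates a subsheaf $\O_C(1)\subset\F$ for some curve $C$. We have $\deg C\ge3$, since otherwise $\O_C(1)$ has slope greater than $1$. As $h^0(\F)=3$, the module $\Gamma_*\F$ has one generator of degree $-1$, none of degree $0$, and no relation of degree less than $2$. By regularity the other generators have degree $1$ and all relations have degree $2$. Ranks and first Chern classes give their numbers. The converse follows by taking cohomology. \fin

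\stm{5.2}{Claim} {\itshape Let $4\le n\le15$. Let $\f$ be any injective morphism of the shape in (5.1), and let $\f_1:(n-2)\O(-2)\to(n-3)\O(-1)$ be its linear part. Then $\F=\Coker\f$ fails to be semistable if and only if
\[
\f_1\sim\begin{bmatrix}\psi&0\\\star&\star\end{bmatrix},
\]
where $\psi$ has $s$ rows, $1\le s\le n-3$, and one of the following holds:
\begin{enumerate}
\item[($\alpha$)] $\psi$ has $s$ columns;
\item[($\beta$)] $\psi$ has $s+1$ columns, $\Ker\psi\simeq\O(-3)$ and $s>\frac n3+1$.
\end{enumerate}}

\prf Since $\det\f\ne0$, any $\psi$ in such a decomposition is generically surjective. If it has $s+1$ columns, its kernel is a line bundle $\O(-d)$ and its cokernel has multiplicity $s+2-d$. Here $d\ge2$, with equality precisely when the columns are linearly dependent over $k$.

The quotient $\Coker\psi$ of $\F$ has $(r,\chi)=(s,0)$ in ($\alpha$) and $(r,\chi)=(s-1,1)$ in ($\beta$). In both cases it destabilizes $\F$.

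Conversely, let $\E$ be a stable quotient of $\F$ with multiplicity $m$, Euler characteristic $\epsilon$ and slope $\epsilon/m<3/n$. We have $h^1(\E)=0$, so $h^0(\E)=\epsilon\le2$, and $h^0(\E(-1))=0$ by (2.2)(i). Hence $\E$ is a quotient of $\Coker\f_1$.

Assume that $\epsilon=2$ and write $\Ker\f_1\simeq\O(-d)$. Then $\frac{2n}3<m\le n-1-d$, so $d<\frac n3-1\le4$. If $d=2$ we get ($\alpha$) with $s=n-3$. If $d=3$, then $n>12$ and we get ($\beta$) with $\psi=\f_1$.

Assume that $\epsilon\le1$. After row operations, the first $s\ge1$ summands $\O(-1)$ give independent sections of $\E(1)$ and the others map to zero. After column operations, the first $s$ rows of $\f_1$ read $[\,\psi\ \ 0\,]$, where $\psi$ has $t\ge s$ columns, linearly independent over $k$. These columns lie in the kernel of $H^0(\E(1))\otimes V^*\to H^0(\E(2))$, a map which is onto by regularity. Therefore
\[
s\le m+\epsilon,\qquad t\le3(m+\epsilon)-(2m+\epsilon)=m+2\epsilon .
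\]
If $t=s$ we have ($\alpha$). Let $t>s$, and choose $s$ columns of $\psi$ with nonzero determinant. Their cokernel is pure, has $(r,\chi)=(s,0)$ and maps onto $\E$. So $s\ge m$. If $s=m$, this map is an isomorphism, whence $\epsilon=0$ and $t\le s$, a contradiction. Thus $\epsilon=1$, $s=m+1$ and $t=s+1$. Writing $\Ker\psi\simeq\O(-d)$ we have $d\ge3$ and $s+2-d\ge m$, so $d=3$. Finally $m>\frac n3$, and we have ($\beta$). \fin

For $n\le6$ the alternative ($\beta$) cannot occur. By duality, (5.1) gives the resolution in case III, and (5.2) says that an injective morphism
\[
\O(-3)\oplus(n-3)\O(-1)\lra(n-2)\O
\]
has semistable cokernel if and only if it has no block $s\O(-1)\to s\O$ with $s\ge1$. For $(a,c,\chi)=(1,0,n-2)$ these are exactly the destabilizing blocks of section 4, and the proof of (4.3) is unaffected when $\O(-2)$ is replaced by $\O(-3)$. This proves (1.1)(i) and (ii) in case III and, by transposition, in case II.

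We pass to case IV, where we write $\tilde\f$ and $\widetilde W_o$ for $\f$ and $W_o$. Consider the Koszul complex
\[
0\lra\O(-2)\lra3\O(-1)\stackrel{\kappa}{\lra}3\O\lra\O(1)\lra0 .
\]
Let $\tilde\f_{12}=0$ and $\tilde\f_{22}=\kappa$. Composing $\tilde\f_{21}$ with $3\O\to\O(1)$ we obtain a morphism $\f$ of the shape in (5.1), with $\f_1=\tilde\f_{11}$, and every such $\f$ arises in this way. We have $\Coker\tilde\f\simeq\Coker\f$ and $\Ker\tilde\f/\O(-2)\simeq\Ker\f$. So (1.1)(i) follows from (5.1). Moreover, $\widetilde W_o$ is the union of the orbits of those $\tilde\f$ for which $\f$ is injective and $\tilde\f_{11}$ admits neither ($\alpha$) nor ($\beta$). This is the description given at (6.10) and (6.11) in \cite{maican}. The next claim completes the proof of (1.1)(ii).

\stm{5.3}{Claim} {\itshape For $\Lambda$ as in case IV we have $\widetilde W_o\subset W^{ss}(G,\Lambda)$.}

\prf The triangle is given by $\lambda_1<\mu_1$ and $\lambda_2<\mu_2<\frac32\lambda_2$. Consider a block of $\tilde\f$ of type $(p,q;s,m)$. It induces a block $q\O(-1)\to m\O$ of $\kappa$, which forces $q=0$, or $m=3$, or $(q,m)=(1,2)$. In particular $q\le m$, so $\delta\ge0$ if $p\le s$.

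Let $p>s$. Up to equivalence, $n-3-s$ rows of $\f_1$ involve only $n-2-p\le n-3-s$ columns. Since $\f_1$ is generically surjective and ($\alpha$) is excluded, we must have $s=n-3$ and $p=n-2$. Then $m\ge1$, because $\det\f\ne0$, and $\delta=(3-q)\lambda_2-(3-m)\mu_2$. For $m=1,2,3$ this is at least $3\lambda_2-2\mu_2$, $2\lambda_2-\mu_2$, $0$ respectively, so $\delta\ge0$. \fin

\section{The Subvarieties as Quotients}

An invariant morphism $\eta:W\to Y$ is a \emph{good quotient} if it is surjective and affine, if $\O_Y=(\eta_*\O_W)^G$, and if it maps disjoint closed invariant sets to disjoint closed sets. It is \emph{geometric} if, in addition, its fibers are orbits. In sections 6 and 7 polarizations play no role, and we allow $4\le n\le15$ in case II.

\stm{6.1}{Lemma} {\itshape Let $\U$ be a flat family of pure sheaves over a reduced variety $S$, all of whose minimal resolutions have the same terms $\A$ and $\B$. Then, locally on $S$, there are minimal resolutions
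\[
0\lra\A\stackrel{\f_s}{\lra}\B\stackrel{\varepsilon_s}{\lra}\U_s\lra0
\]
depending algebraically on $s$.}

\prf Choose a minimal resolution at one point $s_0$. The numbers $h^0(\U_s(i))$ are constant, so by Grauert's theorem $\varepsilon_{s_0}$ extends to a neighbourhood, where it remains surjective. The kernel is flat over $S$ and restricts to $\A$ at $s_0$. Since $\Ext^1(\A,\A)=0$, this identification extends to a neighbourhood by cohomology and base change. The resulting resolutions are minimal because they have the same terms as the minimal ones. \fin

The cokernels form a flat family over $W_o$, which gives an invariant morphism $\eta:W_o\to\M$.

\stm{6.2}{Proposition} {\itshape Let $(W,Y)=(W_o^{\st},X^{\st})$, or let $(W,Y)=(W_o,X)$ in one of the four cases named in (1.1)(iii). Then $\eta:W\to Y$ is a good quotient. It is geometric for the first choice and not for the second.}

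\prf We begin with cases I--III. The cokernels of the elements of $W$ are precisely the sheaves giving points of $Y$. This follows from (4.1), (5.1) and its dual, together with (2.3) and (4.2)(ii) for the second choice. Two elements of $W$ are in the same orbit if and only if their cokernels are isomorphic. So the fibers of $W_o^{\st}\to X^{\st}$ are orbits.

Let $S=\pi^{-1}(Y)$, with the reduced structure. As $\GL_N$ is linearly reductive, $S\to Y$ is a good quotient. Lemma (6.1) gives locally defined morphisms $\varsigma:s\mapsto\f_s$ from $S$ to $W$ with $\eta\circ\varsigma=\pi$. The orbit of $\varsigma(s)$ depends only on the orbit of $s$, and every orbit of $W$ occurs. If $Z\subset W$ is closed and invariant, the sets $\varsigma^{-1}(Z)$ therefore glue to a closed invariant subset of $S$ with image $\eta(Z)$, and disjoint sets give disjoint sets. If $f$ is an invariant function on $\eta^{-1}(U)$, the functions $f\circ\varsigma$ glue to an invariant function on $\pi^{-1}(U)$, so $f$ comes from $U$.

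It remains to show that $\eta$ is affine. Let $P\to W$ be the principal $\GL_N$-bundle of bases of $H^0(\Coker\f\,(l))$. As $W$ is open in the vector space of minimal morphisms, $P$ is smooth and irreducible. It maps onto $S$, so $S$ is irreducible. The fiber of $P$ over $s$ is the set of all resolutions $(\f,\varepsilon)$ of $\U_s$ with terms $\A$, $\B$.

Cover $S$ by affine open sets $S_o$ on which (6.1) holds and on which a fixed subspace $T\subset\End\B$ is complementary to all the subspaces $\f_s\Hom(\B,\A)$. Consider the morphism
\[
S_o\times\Aut\A\times(T\cap\Aut\B)\lra P|_{S_o},\qquad(s,g,h)\longmapsto(h^{-1}\f_sg,\ \varepsilon_sh).
\]
It is bijective. Indeed, any $\varepsilon$ has the form $\varepsilon_sh$ with $h\in\Aut\B$, and $h$ is unique modulo $\f_s\Hom(\B,\A)$. The elements of this subspace have no nonzero constant entries, so adding them does not change $\det h$. Hence there is a unique choice of $h$ in $T\cap\Aut\B$, and then $g$ is determined by $\f$. By Zariski's Main Theorem the morphism is an isomorphism, so $P\to S$ is affine. If $U\subset Y$ is open and affine, then so is its preimage in $P$, and so is the quotient $\eta^{-1}(U)$ of this preimage by $\GL_N$.

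For the second choice of $(W,Y)$, take by (7.1) stable sheaves $\F'$, $\F''$ from case I, with $c=0$, whose direct sum gives a point of $X$. By Riemann--Roch $\Ext^1(\F'',\F')\ne0$. A split and a nonsplit extension give two orbits in one fiber, so the quotient is not geometric.

Case IV follows from case II. Let $W$ refer to case II, and let $Z\subset\widetilde W_o^{\st}$ be the slice $\tilde\f_{22}=\kappa$, which meets every orbit. The map $Z\to W$ of section 5 is the restriction of a surjective linear map, so $Z$ is the product of $W$ with a vector space. Two points in one fiber differ by a column operation $\tilde\f_{21}\mapsto\tilde\f_{21}+\kappa\tau$. The automorphisms of $(n-3)\O(-1)\oplus\O(1)$ lift to $(n-3)\O(-1)\oplus3\O$, acting on $3\O$ by scalars. So orbits again correspond to isomorphism classes of cokernels, and the maps $\varsigma$ lift to $Z$. The second paragraph of the proof now applies unchanged. Finally, the stabilizer of $\kappa$ in $\GL_3\times\GL_3$ is $\Aut\O(1)=k^*$, so $\GL_3\times\GL_3\times Z\to\widetilde W_o^{\st}$ is a principal $k^*$-bundle. Its total space is affine over $Y$, hence so is its base. \fin

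\stm{6.3}{Claim} {\itshape In cases II--IV we have $X=X^{\st}$.}

\prf By duality it is enough to consider a direct sum $\F$ of stable sheaves of slope $3/n$ with $\chi(\F)=3$, $h^0(\F(-1))=1$ and $h^1(\F)=0$. By (2.2)(i), the summand $\E$ with $h^0(\E(-1))=1$ has $\chi(\E)=h^0(\E)\ge3$. So $\E=\F$. \fin

This proves (1.1)(iii).

\stm{6.4}{Remark} For $n=6$ one cannot replace $W_o^{\st}$ by $W_o$, because of the following properly semistable sheaves, which appear in \cite{sixthree} and \cite{six}. Let $C$ be a smooth quartic and $Q$ a smooth conic. The space $\Ext^1(\O_Q,\O_C(1))$ has dimension $8$. It maps onto $H^1(\O_C(1))\simeq k$, since $H^1(\O_C(3))=0$. The extensions with nonzero image satisfy $h^0(\F(-1))=1$ and $h^1(\F)=0$. They give infinitely many orbits in $W_o$ over a single point of $\M(6,3)$. Their duals do the same in case III.

\section{The Codimensions}

Since cases II and IV concern the same variety $X$, we consider only cases I--III.

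\stm{7.1}{Lemma} {\itshape There is a minimal morphism $\f:\A\to\B$ with irreducible determinant. In particular $W_o^{\st}$ is not empty.}

\prf Order the summands of $\A$ and $\B$ by increasing degree. The entries on the diagonal, just above it, and in the lower left corner have positive degree; in case I this holds because $c<a$. Put powers of $x$ on the diagonal, powers of $y$ just above it, and zeros elsewhere. Then add a monomial $y^iz$ in the lower left corner. The determinant $x^r\pm y^{r-1}z$ is irreducible. So every nonzero subsheaf of the cokernel has multiplicity $r$, and the cokernel is stable. \fin

\stm{7.2}{Claim} {\itshape $X$ has codimension $bc$ in case I and $n-2$ in the other cases.}

\prf The set $W_o$ is open in the vector space $W_{\min}$ of minimal morphisms, and $X\subset\eta(W_o)$. Hence $X^{\st}$ is dense in $X$. Let $\f\in W_o^{\st}$ and $\F=\Coker\f$. The stabilizer of $\f$ in $\Aut\A\times\Aut\B$ maps onto $\Aut\F=k^*$. The kernel consists of the pairs $(1+\tau\f,1+\f\tau)$ with $\tau\in\Hom(\B,\A)$. Therefore
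\[
\dim X=\dim W_{\min}+\dim\Hom(\B,\A)-\dim\End\A-\dim\End\B+1 .
\]
On the other hand, Riemann--Roch and the resolution of $\F$ give
\[
\dim\M=r^2+1=1-\chi(\F,\F)=\chi(\A,\B)+\chi(\B,\A)-\chi(\A,\A)-\chi(\B,\B)+1 .
\]
The only higher Ext group that can contribute on the right is $\Ext^2(\B,\A)$. Subtracting, we get
\[
\operatorname{codim}X=\dim\Hom(\A,\B)-\dim W_{\min}+\dim\Ext^2(\B,\A).
\]
This is $bc+0$ in case I and $0+(n-2)$ in cases II and III. \fin

If the codimension is zero, then $c=0$ and $X$ is defined by vanishing conditions. So $X$ is open, and it is dense because $\M$ is irreducible. This proves (1.1)(iv).

\section{Duality}

\stm{8.1}{Theorem} {\itshape For all $r\ge1$ and $\chi$, the map $\F\mapsto\F^D$ is an isomorphism $\M(r,\chi)\to\M(r,r-\chi)$. For any $i,j,m$ it maps the subvariety
\[
h^0(\F(-1))=i,\qquad h^0(\F)=j,\qquad h^0(\F\otimes\Omega^1(1))=m
\]
isomorphically onto the subvariety
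\[
h^1(\F)=i,\qquad h^1(\F(-1))=j,\qquad h^1(\F\otimes\Omega^1(1))=m .
\]}

\prf Let $\U$ be a flat family of semistable sheaves over a scheme $S$ of finite type. Locally on $S$ choose an exact sequence $0\to\A\to\B\to\U\to0$ with $\B$ locally free. It remains exact on each fiber, and $\U_s$ has projective dimension one. So $\A$ is flat over $S$ with locally free fibers, hence locally free. The transpose $\B^*(-2)\to\A^*(-2)$ is injective on each fiber. Its cokernel ${\mathcal Ext}^1(\U,\O(-2))$ is therefore flat over $S$, and its formation commutes with base change. Transposing twice gives back $\U$.

Thus duality is an isomorphism between the two moduli functors, and hence between the schemes which corepresent them. The second assertion follows from (2.1). \fin

By (2.1), the isomorphism likewise maps each $X$ in the table onto $X^D$. Transposition is an isomorphism of $W_o$ onto the set of transposed morphisms, compatible with the group actions, so it carries the quotients of (6.2) over to $X^D$. This proves (1.1)(v) and completes the proof of the theorem.

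\end{document}
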